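\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\renewcommand{\k}{\Bbbk}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\AAut}{\operatorname{AAut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\title[(Semi)rigid affine varieties and residues]{Automorphism groups of (semi)rigid affine varieties via the residue theorem}
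\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety whose nontrivial additive group actions, if there are any, share one ring of invariants.
Perepechko recently showed that $\Aut^\circ(X)$ is then nested, and is the semidirect product of a maximal torus and the group generated by these actions.

We give a shorter proof, which treats rigid and semirigid varieties together.
It applies the residue theorem to the logarithmic derivative of a curve of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero, and $X$ denotes an integral affine variety, not necessarily normal.
The group $\Aut(X)$ is an ind-group, often of infinite dimension.
Its neutral component $\Aut^\circ(X)$ is closest to an algebraic group when it is \emph{nested}, that is, when its ind-structure is given by a chain of algebraic subgroups.
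Whether this happens depends only on the actions of the additive group $\Ga$ on $X$.

Let $\SAut(X)$ be the group generated by the $\Ga$-subgroups of $\Aut(X)$, and let $\AAut(X)$ be generated by these together with the $\Gm$-subgroups.
The variety $X$ is \emph{rigid} if $\SAut(X)$ is trivial.
It is \emph{semirigid} if it is not rigid and its nontrivial $\Ga$-actions share one ring of invariants.
We write \emph{(semi)rigid} to cover both cases; this is equivalent to the commutativity of $\SAut(X)$ \cite[Lemma~2.2]{PeRe23}.

Perepechko and Zaidenberg conjectured that $\Aut^\circ(X)$ is a torus for rigid $X$, and Perepechko and Regeta that it is nested for (semi)rigid $X$; see \cite[Conjectures~1.1 and~1.5]{PeRe23}.
Surfaces were treated in \cite{PeZa26a,BePe26}, and various classes of varieties with a torus action in \cite{ArGa17,BoGa25,Ras26}.
Perepechko settled both conjectures by the following results \cite[Theorems~1.2 and~1.3]{Per26}, which we reprove here.

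\begin{theorem}[Rigid case]\label{thm:rigid}
For every rigid $X$, the group $\Aut^\circ(X)$ is an algebraic torus.
\end{theorem}

\begin{theorem}[Semirigid case]\label{thm:main}
Let $X$ be semirigid and let $T\subseteq\Aut(X)$ be any maximal algebraic torus.
Then
\[
  \Aut^\circ(X)=\AAut(X)=T\ltimes\SAut(X),
\]
and this ind-group is nested.
\end{theorem}

The converse was known earlier: if $X$ is not (semi)rigid, then some element of $\Aut^\circ(X)$ lies in no algebraic subgroup \cite[Theorem~1.3]{PeRe23}.
So $X$ is (semi)rigid if and only if $\Aut^\circ(X)$ is nested, if and only if each element of $\Aut^\circ(X)$ lies in an algebraic subgroup.

To our knowledge, \cite{Per26} contains the only previous proof of these theorems, and we keep its starting point.
The following ideas come from that paper: studying the logarithmic derivative of a curve in $\Aut(X)$ at its poles, proving local finiteness of the leading coefficient by means of the operator $q(z^m\partial_z)q^{-1}$, and passing to an associated graded algebra.
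Logarithmic derivatives of curves have since been applied to solvability of ind-groups in \cite{PeZa26b}.

From there, the proof in \cite{Per26} has three stages.
Order estimates show that the leading coefficient is semisimple with integer eigenvalues at a simple pole, and locally nilpotent at a higher one (Lemma~3.4 there).
Each pole is then removed by a cocharacter, which factors the family over the completed local field (Lemma~3.6).
Finally, these factorizations are globalized through an auxiliary family in a tensor square (Lemmas~3.8 and~3.9).
We replace all three stages by Lemma~\ref{lem:residue}, a statement about vector spaces whose proof needs no estimates, factorizations or completions.
Its mechanism is classical in the theory of linear differential equations: the indicial equation, followed by the Fuchs relation between the exponents.
Also, \cite{Per26} quotes structure results from \cite{ArGa17,PeRe23}, whereas we need little enough of them to include the proofs.

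Here is an outline for rigid $X$.
Let $q$ be a curve of automorphisms through the identity, $\omega$ its logarithmic derivative, and $b\in\cO(X)$ a weight vector of a maximal torus.
At every point $p$ of the completed curve we show that
\[
  (\res_p\omega)(b)=-\ord_p\bigl(q(b)\bigr)\,b.
\]
The residues add up to zero, hence so do the orders.
This forces $q(b)$ to stay on the line $\k b$, and so the curve lies in the torus.
For semirigid $X$ the same argument runs in an associated graded algebra of $\cO(X)$.
We write it once for both cases.

\subsection*{Declaration of AI assistance}
This note, including its proofs, was written by an AI model (Claude).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Ind-groups}\label{subsec:ind}

Put $A:=\cO(X)$ and regard elements of $\Aut(X)$ as automorphisms of $A$.
We use the following basic facts from \cite{FuKr18}.
A morphism $\gamma\colon S\to\Aut(X)$ from an affine variety is the same as an $\cO(S)$-algebra automorphism of $A\otimes\cO(S)$; its value at $c\in S$ is $\gamma_c$ \cite[Theorem~5.1.1]{FuKr18}.
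In particular, for fixed $a\in A$ the elements $\gamma_c(a)$ span a finite-dimensional space.
The algebraic subgroups of $\Aut(X)$ are the algebraic groups acting regularly and faithfully on $X$.
Thus $\Aut^\circ(X)$ is nested if it contains an increasing chain of algebraic subgroups $G_i$ such that each algebraic subset of $\Aut^\circ(X)$ lies in some $G_i$.

Any two elements of $\Aut^\circ(X)$ lie in the image of a morphism from an irreducible curve \cite[Proposition~2.2.1]{FuKr18}.
After normalizing and shrinking, we may take this curve smooth and affine.

\subsection{Derivations and tori}\label{subsec:tori}

A linear operator $E$ is \emph{locally finite} if, for each vector $v$, the vectors $E^nv$ span a finite-dimensional space.
It is \emph{locally nilpotent} if each $v$ is killed by a power of $E$.
Let $N$ be the set of locally nilpotent derivations of $A$.
The $\Ga$-actions on $X$ are the maps $t\mapsto\exp(t\eta)$ with $\eta\in N$, and the ring of invariants is $\ker\eta$.
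If nonzero $\delta,\eta\in N$ have the same kernel, then $\eta=c\delta$ for some nonzero $c\in\Frac(\ker\delta)$ \cite[Principle~12]{Fre17}.

A torus $T=\Hom(M,\k^*)$ in $\Aut(X)$ with character lattice $M$ is the same as a grading $A=\bigoplus_{\chi\in M}A^\chi$ whose weights generate $M$.
Since $\dim T\leq\dim X$, there are tori that are maximal under inclusion; the trivial torus is allowed.
For an additive map $\lambda\colon M\to\k$, let $\theta_\lambda$ be the derivation of $A$ that multiplies $A^\chi$ by $\lambda(\chi)$.

\subsection{Curves}\label{subsec:curves}

Let $C$ be a smooth irreducible projective curve with function field $F$.
For every $f\in F^*$ and every rational $1$-form $\alpha$ on $C$,
\begin{equation}\label{eq:curve}
  \sum_{p\in C}\ord_pf=0,\qquad \sum_{p\in C}\res_p\alpha=0;
\end{equation}
see \cite[Corollary~II.6.10 and Theorem~III.7.14.2]{Har77}.

For a $\k$-vector space $V$, put $V_F:=V\otimes_\k F$.
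The order $\ord_pv$ of $v\in V_F$ is the least order at $p$ of its coordinates in a basis of $V$.
If $\ord_pv\geq0$, then $v$ is \emph{regular} at $p$ and has a value $v(p)\in V$, which is nonzero exactly when $\ord_pv=0$.
For nonconstant $x\in F$, the derivation $\partial_x=d/dx$ acts on $V_F$ through the second factor.

\section{The residue lemma}\label{sec:residue}

\begin{setup}\label{setup:linear}
Let $B=\bigoplus_\chi B^\chi$ be a direct sum of $\k$-vector spaces of arbitrary dimensions.
A \emph{weight vector} is a nonzero element of some $B^\chi$.
An operator on $B$ is \emph{diagonal} if it acts on each $B^\chi$ by a scalar.
With $C$ and $F$ as above, suppose that a subspace $\fg\subseteq\End_\k(B)$ and an $F$-linear automorphism $q$ of $B_F$ satisfy the following conditions.
\begin{enumerate}[(a)]
  \item Every locally finite element of $\fg$ is diagonal.
  \item $q(B^\chi)\subseteq (B^\chi)_F$ for all $\chi$.
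  \item For some nonconstant $x\in F$, we have $q\,\partial_x\,q^{-1}=\partial_x+\sum_iE_i\otimes f_i$, where the sum is finite, $E_i\in\fg$ and $f_i\in F$.
\end{enumerate}
\end{setup}

\begin{lemma}[Residue lemma]\label{lem:residue}
In Setup~\ref{setup:linear}, for every weight vector $b$ there are $f\in F$ and $b'\in B$ such that $q(b)=fb'$.
\end{lemma}

\begin{proof}
We may take the $E_i$ linearly independent.
Put $\alpha_i:=f_i\,dx$ and $\omega:=\sum_iE_i\otimes\alpha_i$, and let $\res_p\omega:=\sum_i(\res_p\alpha_i)E_i$.

Fix $p\in C$ and a local parameter $z\in F$ at $p$.
Let $m$ be the least \emph{positive} integer such that all the forms $z^m\alpha_i$ are regular at $p$, and let $E\in\fg$ be the value of $z^m\omega/dz$ at $p$.
Thus $E=\res_p\omega$ if $m=1$, and $E\neq0$ if $m>1$.
Since $q$ is $F$-linear, multiplying (c) by $z^m\,dx/dz$ gives
\[
  P:=q\,(z^m\partial_z)\,q^{-1}=z^m\partial_z+z^m\omega/dz.
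\]
Hence, if $y\in B_F$ is regular at $p$, then so is $Py$, and
\begin{equation}\label{eq:value}
  (Py)(p)=E\bigl(y(p)\bigr).
\end{equation}

\emph{The operator $E$ is diagonal.}
Given $v\in B$, choose finite-dimensional subspaces $V,W\subseteq B$ with $q^{-1}(v)\in V_F$ and $q(V_F)\subseteq W_F$.
Since $z^m\partial_z$ preserves $V_F$, we have $P^nv\in W_F$ for all $n$.
By~\eqref{eq:value}, $E^nv\in W$ for all $n$.
So $E$ is locally finite, and (a) applies.

\emph{Its eigenvalues.}
Let $0\neq b\in B^\chi$ and write $q(b)=z^ry$ with $r=\ord_pq(b)$.
Then $0\neq y(p)\in B^\chi$ by (b).
Since $\partial_zb=0$, we have
\[
  Py=q\bigl(z^m\partial_z(z^{-r}b)\bigr)=-rz^{m-1}y.
\]
Evaluate this at $p$ using~\eqref{eq:value}.
If $m>1$, we find that the scalar by which $E$ acts on $B^\chi$ is zero.
As $\chi$ is arbitrary, this contradicts $E\neq0$.
Hence $m=1$ and the scalar is $-r$, that is,
\begin{equation}\label{eq:exponent}
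  (\res_p\omega)(b)=-\ord_p\bigl(q(b)\bigr)\,b.
\end{equation}

\emph{Summation over $p$.}
As $\k$ has characteristic zero, \eqref{eq:curve} and~\eqref{eq:exponent} give $\sum_p\ord_pq(b)=0$.
Let $f$ be a nonzero coordinate of $q(b)$ in a basis of $B$.
Then $\ord_pf\geq\ord_pq(b)$ for all $p$.
Both sides sum to zero, so equality holds for all $p$.
Thus all nonzero coordinates of $q(b)$ have the same divisor, and they are constant multiples of $f$.
\end{proof}

\section{The (semi)rigid case: the graded algebra}\label{sec:graded}

From now on $X$ is (semi)rigid, and $T\subseteq\Aut(X)$ is a maximal torus with character lattice $M$.
Choose $\delta\in N$, nonzero if $X$ is semirigid, and put
\[
  A_n:=\ker\delta^{n+1}\quad(n\geq-1),\qquad B:=\bigoplus_{n\geq0}A_n/A_{n-1}.
\]
Then $A_{-1}=0$ and $\bigcup_nA_n=A$.
For $a\in A_i$ and $a'\in A_j$, the Leibniz rule gives $\delta^{i+j}(aa')=\binom{i+j}{i}\delta^i(a)\delta^j(a')\in\ker\delta$.
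So $A_iA_j\subseteq A_{i+j}$ and $B$ is a domain.
An operator $D$ on $A$ is \emph{filtered} if it preserves every $A_n$; it then induces an operator $\gr D$ on $B$.

The facts in this section are known, and we prove them to keep the note self-contained.
The first lemma corresponds to \cite[Proposition~5.1 and Lemma~6.1]{Per26}.
It is trivial for rigid $X$, where $\delta=0$ and $B=A$.

\begin{lemma}\label{lem:filtration}
\leavevmode
\begin{enumerate}[(i)]
  \item Every automorphism of $A$ is filtered.
  \item $N$ is the space of filtered derivations $D$ with $\gr D=0$, and its elements commute.
  \item $\SAut(X)=\exp N=\{g\in\Aut(X)\mid\gr g=\id\}$.
  \item If $D$ is filtered and $\gr D$ is locally finite, then $D$ is locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be semirigid.
Each $\eta\in N$ equals $c\delta$ with $c\in\Frac(\ker\delta)$.
So the elements of $N$ commute and map $A_n$ into $A_{n-1}$, and $\ker\eta^{n+1}=A_n$ if $\eta\neq0$.
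Taking $\eta=g\delta g^{-1}$ gives (i).
An operator that maps every $A_n$ into $A_{n-1}$ is locally nilpotent, which completes (ii).

By (ii), $\exp N$ is a group, hence equals $\SAut(X)$, and it acts trivially on $B$.
Conversely, if $\gr g=\id$, then $g-\id$ lowers the filtration, so $\eta:=\log g$ is defined and lowers it too.
For $a,a'\in A$, the identity $\exp(n\eta)(aa')=\exp(n\eta)(a)\exp(n\eta)(a')$ is polynomial in $n$ and holds for all integers $n$.
Its linear term says that $\eta$ is a derivation.
This proves (iii).

For (iv), let $a\in A_n$.
Some nonzero polynomial in $D$ sends $a$ into $A_{n-1}$.
By induction on $n$, some nonzero polynomial in $D$ kills $a$.
\end{proof}

By (i), each $A_n$ is $T$-stable.
So $B$ inherits a grading $B=\bigoplus_{\chi\in M}B^\chi$ with the same weights as $A$.
In particular $T$ acts faithfully on $B$, and $T\cap\SAut(X)=\{\id\}$.
Put
\[
  \fg:=\{\gr D\mid D\text{ is a filtered derivation of }A\}\subseteq\End_\k(B).
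\]
The next lemma is a form of \cite[Proposition~4.3]{PeRe23}, whose proof we adapt.
For the use of an extreme homogeneous component, see also \cite[Lemma~3.1]{FlZa05} and \cite[Theorem~2.1]{ArGa17}.

\begin{lemma}\label{lem:diagonal}
Every locally finite element of $\fg$ is diagonal.
Consequently, for $g\in\Aut(X)$, the map $\gr g$ sends weight vectors to weight vectors.
\end{lemma}

\begin{proof}
Let $\gr D\in\fg$ be locally finite.
Since $A$ is finitely generated, $D$ is a finite sum of derivations $D_\mu$ with $D_\mu(A^\chi)\subseteq A^{\chi+\mu}$.
They are filtered because the $A_n$ are $T$-stable.
Delete from $D$ all the locally nilpotent $D_\mu$.
By Lemma~\ref{lem:filtration}(ii) and (iv), this does not change $\gr D$, and the new $D$ is locally finite.

Suppose that a component of nonzero degree remains.
Choose a total order on the group $M$ for which the largest remaining degree $\mu$ is positive.
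For $a\in A^\chi$, the component of $D^na$ of weight $\chi+n\mu$ is $D_\mu^na$.
It vanishes for large $n$, since the $D^na$ span a finite-dimensional space.
So $D_\mu$ is locally nilpotent, a contradiction.

Thus $D$ preserves each $A^\chi$.
By the Leibniz rule, its generalized eigenspaces in the $A^\chi$ form a grading of the algebra $A$ by $M\times\k$.
The weights of this grading generate a finitely generated torsion-free group $M'$, so it defines a torus in $\Aut(X)$ containing $T$.
By maximality of $T$, the projection $M'\to M$ is bijective, so $M'$ is the graph of an additive map $\lambda\colon M\to\k$.
Then $D-\theta_\lambda\in N$, and $\gr D=\gr\theta_\lambda$ is diagonal.

Now let $b\in B$ be a weight vector.
For every additive $\lambda\colon M\to\k$, the element $\gr(g^{-1}\theta_\lambda g)$ of $\fg$ is locally finite, hence diagonal.
So $(\gr g)(b)$ is an eigenvector of every $\gr\theta_\lambda$.
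As the maps $\lambda$ separate the points of $M$, it is a weight vector.
\end{proof}

\section{The (semi)rigid case: proof}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:rigid} and~\ref{thm:main}]
Let $g\in\Aut^\circ(X)$.
Choose a smooth irreducible affine curve $S$ and a morphism $\gamma\colon S\to\Aut(X)$ whose image contains $\id$ and $g$.
Let $C$ be the smooth completion of $S$, and $F$ its function field.
The automorphism of $A\otimes\cO(S)$ given by $\gamma$ extends to an $F$-algebra automorphism $Q$ of $A_F$.
By Lemma~\ref{lem:filtration}(i), $Q$ and $Q^{-1}$ preserve each $(A_n)_F$, so $Q$ induces an automorphism $q$ of $B_F$.
For $b\in B$, the vector $q(b)$ is regular on $S$, with value $(\gr\gamma_c)(b)$ at $c$.

We check the conditions of Setup~\ref{setup:linear}.
Condition (a) is Lemma~\ref{lem:diagonal}.

For (b), let $0\neq b\in B^\chi$.
The sets $S_\psi:=\{c\in S\mid(\gr\gamma_c)(b)\in B^\psi\}$, $\psi\in M$, are closed and pairwise disjoint, and only finitely many are nonempty.
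They cover $S$ by Lemma~\ref{lem:diagonal}.
Since $S$ is connected and $\id\in\gamma(S)$, we get $S=S_\chi$, so $q(b)\in(B^\chi)_F$.

For (c), take any nonconstant $x\in F$.
Both $Q\partial_xQ^{-1}$ and $\partial_x$ are derivations of $A_F$ that preserve the $(A_n)_F$, and they agree on $F$.
So their difference $\Delta$ is an $F$-linear derivation.
Choose a $\k$-basis $(f_i)$ of $F$ and write $\Delta(a)=\sum_iD_i(a)\otimes f_i$ for $a\in A$.
Each $D_i$ is a filtered derivation of $A$.
All but finitely many $D_i$ vanish on a finite generating set of $A$, and hence are zero.
Passing to $B_F$ gives $q\partial_xq^{-1}=\partial_x+\sum_i\gr D_i\otimes f_i$, which is (c).

By Lemma~\ref{lem:residue}, for each weight vector $b$ the vectors $(\gr\gamma_c)(b)$, $c\in S$, lie on one line.
In particular $(\gr g)(b)\in\k b$.
Hence $\gr g$ acts on each nonzero $B^\chi$ by a scalar $t(\chi)\in\k^*$.
Since $B$ is a domain, its weights form a monoid on which $t$ is multiplicative.
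This monoid generates $M$, so $t$ extends to an element of $\Hom(M,\k^*)=T$.
Then $\gr(t^{-1}g)=\id$, and $g\in T\cdot\SAut(X)$ by Lemma~\ref{lem:filtration}(iii).

The inclusions $T\cdot\SAut(X)\subseteq\AAut(X)\subseteq\Aut^\circ(X)$ are clear, and the normal subgroup $\SAut(X)$ meets $T$ trivially.
Therefore
\[
  \Aut^\circ(X)=\AAut(X)=T\ltimes\SAut(X).
\]
For rigid $X$ this is Theorem~\ref{thm:rigid}.

It remains to see that this group is nested for semirigid $X$.
This is part of \cite[Theorem~1.3]{PeRe23}; here is a direct argument.
Choose $s\in A_1\setminus A_0$ homogeneous, say of weight $\sigma$.
For $\eta=c\delta\in N$ and $t\in T$, we have
\[
  \eta(s)=c\,\delta(s),\qquad
  (t\eta t^{-1})(s)=\sigma(t)^{-1}\,t\bigl(\eta(s)\bigr),\qquad
  \exp(\eta)(s)=s+\eta(s).
\]
Exhaust $A$ by finite-dimensional $T$-stable subspaces $W_1\subseteq W_2\subseteq\cdots$ containing $s$, and put $N_i:=\{\eta\in N\mid\eta(s)\in W_i\}$.
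By the first formula, $\eta\mapsto\eta(s)$ is injective, so $N_i$ is finite-dimensional.
By the second, $N_i$ is a rational $T$-module.
Hence $G_i:=T\ltimes\exp N_i$ is an algebraic subgroup.
By the third formula,
\[
  G_i=\{g\in\Aut^\circ(X)\mid g(s)\in W_i\}.
\]
An algebraic subset of $\Aut^\circ(X)$ moves $s$ within a finite-dimensional space, so it lies in some $G_i$.
Thus $\Aut^\circ(X)$ is nested.
\end{proof}

\begin{thebibliography}{PeZa26b}

\bibitem[ArGa17]{ArGa17}
I.~Arzhantsev, S.~Gaifullin, \emph{The automorphism group of a rigid affine variety}, Math. Nachr. \textbf{290} (2017), no.~5--6, 662--671.

\bibitem[BePe26]{BePe26}
I.~Beldiev, A.~Perepechko, \emph{Automorphism groups of non-normal rigid affine surfaces are finite-dimensional}, arXiv:2607.00652.

\bibitem[BoGa25]{BoGa25}
V.~Borovik, S.~Gaifullin, \emph{Isolated torus invariants and automorphism groups of rigid varieties}, J. Algebra (2025).

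\bibitem[FlZa05]{FlZa05}
H.~Flenner, M.~Zaidenberg, \emph{On the uniqueness of $\mathbb C^*$-actions on affine surfaces}, Affine Algebraic Geometry, Contemp. Math. \textbf{369}, Amer. Math. Soc., 2005.

\bibitem[Fre17]{Fre17}
G.~Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci. \textbf{136}, Springer, 2017.

\bibitem[FuKr18]{FuKr18}
J.-P.~Furter, H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[Per26]{Per26}
A.~Perepechko, \emph{Neutral components of automorphism groups of (semi)rigid affine varieties}, arXiv:2609.10401.

\bibitem[PeRe23]{PeRe23}
A.~Perepechko, A.~Regeta, \emph{When is the automorphism group of an affine variety nested?}, Transform. Groups \textbf{28} (2023), 401--412; arXiv:1903.07699.

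\bibitem[PeZa26a]{PeZa26a}
A.~Perepechko, M.~Zaidenberg, \emph{Automorphism groups of rigid affine surfaces: the identity component}, Algebr. Geom. (2026).

\bibitem[PeZa26b]{PeZa26b}
A.~Perepechko, M.~Zaidenberg, \emph{Solvability and nilpotence of ind-groups via tangent curves}, arXiv:2610.35418.

\bibitem[Ras26]{Ras26}
K.~Rassolov, \emph{Automorphism groups of affine semirigid $T$-varieties of complexity one}, arXiv:2609.09362.

\end{thebibliography}

\end{document}
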